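# A short proof of optimal and exact recovery on the general non-uniform Hypergraph Stochastic Block Model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dumitriu and Wang showed that a generalized Chernoff–Hellinger divergence governs both the exact recovery threshold and the optimal mismatch ratio of the non-uniform hypergraph stochastic block model. We give a short, self-contained proof. Both impossibility statements follow from one inequality, obtained by revealing enough information to make the remaining labels independent. For achievability, a crude spectral bound derived from three edge counts replaces the sharp Kahn–Szemerédi estimate, and one of the same counts shows that refinement contracts the error. The argument applies to the agnostic algorithm of Dumitriu and Wang. After a small change to its score, it also covers edge probabilities of different orders, for which they used a second algorithm with known parameters.

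## 1 Introduction

In *community detection* one observes a network whose vertices fall into hidden groups, and one tries to find the groups. Let $[N]$ be the vertex set, $y\in[K]^N$ the vector of true labels, and $V_k=\{v:y_v=k\}$ the $k$th community. An estimate $\hat y$ is judged by its *mismatch ratio*

$$\eta_N=\frac1N\min_{\pi}d_H(y,\pi\circ\hat y),$$

where $d_H$ is the Hamming distance and $\pi$ ranges over the permutations of $[K]$. We consider two goals.

1. Exact recovery (strong consistency): $\eta_N=0$ with probability tending to one.
2. Almost exact recovery (weak consistency): $\eta_N\to0$ in probability, preferably at the best possible rate.

The standard test case is the *Stochastic Block Model* (SBM) [HLL]. Its exact recovery threshold was found in [ABH, MNS] for two symmetric communities and in [AS] in general. Optimal mismatch ratios were obtained in [ZZ, YP]. See [A] for a survey.

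The *Hypergraph Stochastic Block Model* (HSBM) allows an edge to join more than two vertices. When all hyperedges have the same size, the threshold is due to [KBG, ZT]. For the non-uniform model of [GD], Dumitriu and Wang [DW] determined both the threshold and the optimal mismatch ratio. Their proof consists of two separate lower bounds, a sharp matrix concentration theorem, and separate analyses of two algorithms.

We reprove their theorem in the following form.

1. One bound on $\mathbb E\,2^{-N\eta_N}$ gives both the impossibility of exact recovery and the lower bound on the mismatch ratio (Theorem 1.4).
2. One efficient algorithm, given only the hypergraph and $K$, achieves exact recovery above the threshold (Theorem 1.7) and the optimal mismatch ratio below it (Theorem 1.8). The edge probabilities need not be comparable.

### 1.1 Non-uniform Hypergraph Stochastic Block Model

Fix $K\ge2$, a finite set $\mathcal L$ of integers $\ell\ge2$ with maximum $L$, and $c_0>0$. Let $\alpha$ be a probability vector on $[K]$ with all $\alpha_k\ge c_0$.

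For a labeling $z\in[K]^N$, the *type* $z(e)\in\mathbb N_0^K$ of a vertex set $e$ lists how many of its vertices carry each label. For a type $w$, let $|w|=\sum_k w_k$, and let $k\oplus w$ be $w$ with its $k$th entry increased by one. Put

$$\mathcal W_i=\{w:|w|+i\in\mathcal L\},\qquad \bar N_w=\prod_k\binom{\lfloor\alpha_kN\rfloor}{w_k},\qquad N_w(z)=\prod_k\binom{|z^{-1}(k)|}{w_k}.$$

**Definition 1.1 (Non-uniform HSBM).** The labels $y_v$ are independent with law $\alpha$. Given $y$, the sets $e\subset[N]$ with $|e|\in\mathcal L$ are hyperedges independently, with probabilities $Q_{y(e)}$.

We write $H_e$ for the indicator that $e$ is a hyperedge. The degree of $v$ is $d_v=\sum_{e\ni v}H_e$, and $\bar d$ is the average degree. The *adjacency matrix* $A$ has zero diagonal and entries $A_{uv}=\sum_{e\supset\{u,v\}}H_e$ for $u\neq v$.

**Definition 1.2 (Edge density).** As in [DW], $Q_w=P_wq_w/\binom{N-1}{|w|-1}$ for $w\in\mathcal W_0$. Here $P_w\ge0$ is a constant and $q_w\to\infty$. Any two of the rates $q_w$ either coincide or have ratio tending to $0$ or $\infty$. The slowest is denoted by $q_N$.

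The next assumption describes the setting of the agnostic results of [DW]. We use it only when discussing their original score.

**Assumption 1.3 (Proportional probabilities).** For all $w\in\mathcal W_0$ we have $P_w>0$, $q_w=q_N$ and $Q_w\to0$.

### 1.2 Information-Theoretic limits

For $k\in[K]$ and $w\in\mathcal W_1$, define

$$\lambda_{k,w}=\bar N_wQ_{k\oplus w},\qquad \rho=\max_k\sum_{w\in\mathcal W_1}\lambda_{k,w}.$$

Thus $\rho$ is asymptotic to the largest expected degree. Let

$$f_{jk}(t)=\sum_{w\in\mathcal W_1}\Big[t\lambda_{j,w}+(1-t)\lambda_{k,w}-\lambda_{j,w}^t\lambda_{k,w}^{1-t}\Big],\qquad I=\min_{j\ne k}\,\sup_{0<t<1}f_{jk}(t).\tag{1.1}$$

In the notation of [DW], $I=D_{\rm GCH}\cdot q_N$, where $D_{\rm GCH}$ is the *generalized Chernoff–Hellinger divergence*. All statements below are for sufficiently large $N$.

**Theorem 1.4.** There is a constant $C$ such that, if $I\le\log^2N$, every estimator satisfies

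$$\mathbb E\,2^{-N\eta_N}\le C\exp\Big(-\frac{N\mathrm e^{-I}}{(2+I)^{C}}\Big).\tag{1.2}$$

The estimator may be randomized and may know the parameters. In particular, suppose that $\kappa_N\in(0,1]$ and $\limsup I/(\kappa_N\log N)<1$.

1. We have $\mathbb P(\eta_N=0)\le\exp(-N^{c})$ for some $c>0$. Also $\mathbb P(\eta_N=0)\le2^{-q_N}$, provided that $I>0$ or $q_N=o(N)$.
2. If $\kappa_N\log N\to\infty$, then $N^{\kappa_N}\mathbb E\eta_N\to\infty$.

Some proviso is needed in the degenerate case $I=0$, because a blind guess is correct with probability at least $K^{-N}$.

### 1.3 Agnostic partition

The algorithm runs a spectral initialization followed by an iterative refinement. It uses one rank-$K$ approximation, $O(\log^2N)$ ball computations, and $O(\log N)$ passes over the hyperedges. All achievability theorems of [DW] assume the following condition, and so do ours.

**Assumption 1.5 (Separation).** Let $B_{ki}=\sum_{w\in\mathcal W_2}\bar N_wQ_{k\oplus i\oplus w}$. We have $\rho\to\infty$, and there is $c_1>0$ such that $\max_i|B_{ji}-B_{ki}|\ge c_1\rho/N$ for all $j\ne k$.

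#### 1.3.1 Stage I

For a matrix $X$ and $J\subset[N]$, let $X_J$ be $X$ with the rows and columns outside $J$ set to zero.

**Algorithm 1 (Spectral initialization, as in [DW]).**

1. Remove the $\lfloor N\mathrm e^{-\bar d}\rfloor$ vertices of largest degree, and call the remaining set $J$. Form $\hat A$ from $A_J$ by keeping the $K$ eigenvalues of largest absolute value.
2. Sample $\lceil2\log^2N\rceil$ vertices of $J$ without replacement. The *ball* of a sampled vertex $u$ is $\{v\in J:\|\hat A_{u:}-\hat A_{v:}\|^2\le r\}$, where $r=\bar d^{\,2}/(N\log\bar d)$.
3. For $k=1,\dots,K$, choose a ball containing the most unlabeled vertices, and give those vertices label $k$.
4. Label the other vertices by any rule. Call the result $z^{(0)}$.

**Theorem 1.6 (Weak consistency).** Under Assumption 1.5, the mismatch ratio of $z^{(0)}$ is $O(\log^{-3}\rho)$ with probability at least $1-\mathrm e^{-4\rho}-N^{-\omega(1)}$.

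#### 1.3.2 Stage II

Let $E_w(z)$ be the number of hyperedges $e$ with $z(e)=w$. Let $D_{v,w}(z)$ be the number of hyperedges $e\ni v$ with $z(e\setminus\{v\})=w$. Estimate the parameters by

$$\hat Q_w=\frac{E_w(z^{(0)})}{N_w(z^{(0)})},\qquad \hat\lambda_{k,w}=N_w(z^{(0)})\,\hat Q_{k\oplus w}+\frac{\bar d}{\log\bar d}.$$

The added term keeps the estimates away from zero. Our score is the Poisson log-likelihood

$$\sigma_k(v,z)=\sum_{w\in\mathcal W_1}\Big[D_{v,w}(z)\log\hat\lambda_{k,w}-\hat\lambda_{k,w}\Big].\tag{1.3}$$

The agnostic algorithm of [DW] is obtained by using instead

$$\sigma_k(v,z)=\sum_{w\in\mathcal W_1}\Big[D_{v,w}(z)\log\hat Q_{k\oplus w}+\big(N_w(z)-D_{v,w}(z)\big)\log(1-\hat Q_{k\oplus w})\Big].\tag{1.4}$$

**Algorithm 2 (Refinement).** For $0\le n<\lceil\log N\rceil$ and every $v$, let $z^{(n+1)}_v$ be any $k$ maximizing $\sigma_k(v,z^{(n)})$. Output $\hat y=z^{(\lceil\log N\rceil)}$.

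If an expression in either algorithm is undefined, the output is arbitrary. The next two theorems hold for the score (1.3). Under Assumption 1.3 they also hold for the score (1.4).

**Theorem 1.7 (Strong consistency).** Suppose Assumption 1.5 and $\liminf I/\log N\ge1+\epsilon$ for a constant $\epsilon>0$. Then $\mathbb P(\eta_N>0)\le N^{-\epsilon+o(1)}$. If the lower limit exceeds $1+\epsilon$, then $\mathbb P(\eta_N>0)\le N^{-\epsilon}$.

In [DW] the failure probability is stated as $O(N^{-\epsilon})$ even when the limit equals $1+\epsilon$. Remark 2.2 shows that no estimator can guarantee this, so the $o(1)$ is necessary at that endpoint.

#### 1.3.3 Optimality

**Theorem 1.8 (Optimality).** Under Assumption 1.5,

$$\mathbb E\eta_N\le \mathrm e^{-(1-o(1))I}+N^{-\omega(1)}.\tag{1.5}$$

Suppose also that $\kappa_N\in(0,1]$, $\kappa_N\log N\to\infty$ and $\liminf I/(\kappa_N\log N)\ge1+\epsilon$ for a constant $\epsilon>0$. Then

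$$N^{\kappa_N}\mathbb E\eta_N\to0\qquad\text{and}\qquad \mathbb P\big(N^{\kappa_N}\eta_N\le1\big)\ge1-\mathrm e^{-\epsilon\kappa_N\log N}.$$

This matches Theorem 1.4(2). The condition $\rho\gtrsim\log N$ in the agnostic optimality theorem of [DW] is not needed.

### 1.4 Partition with prior knowledge

To go beyond Assumption 1.3, [DW] use a leave-one-out algorithm. It is given $Q$ and $\alpha$, runs Stage I once for each vertex, and requires $\log(q_{\max}/q_{\min})\ll\log q_{\max}$ in each layer.

Theorems 1.7 and 1.8, with the score (1.3), give the corresponding guarantees without the parameters and without this condition. We therefore do not need, and do not analyze, the leave-one-out algorithm.

### 1.5 Related literature

#### 1.5.1 Graphs

The two-stage algorithm descends from that of Yun and Proutière [YP]. Optimal bounds in expectation for algorithms of this kind appear in [APY, LWY]. Those papers assume comparable probabilities and draw on matrix regularization results such as [LLV].

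Several ideas in our proof come from work on graphs.

- The ambiguous degree profile in Lemma 2.1 is due to Abbe and Sandon [AS], and is also used in [DW]. Revealing most labels is standard; see [ZZ]. Our removal of the remaining dependence is in the spirit of information percolation [AB, PW].
- Lemma 3.2 is a coarse form of the light and heavy decomposition of Kahn and Szemerédi [FKS, FO]. It is related to the converse mixing lemma of Bilu and Linial [BL]. Guédon and Vershynin [GV] used the easy concentration of sparse graphs in cut norm to analyze semidefinite programs.
- Using the sparsity of small sets to prove that recoloring converges goes back at least to Alon and Kahale [AK]. Bounding the new error by an oracle error plus a fraction of the old error is the scheme of [LZ, GZ]. The closest version of Lemma 4.3 that we know is the analysis of majority voting by Guo, Fang and Lu [GFL, Appendix F.3].

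#### 1.5.2 Hypergraphs

Minimax rates for uniform hypergraphs were obtained in [CLW], and the binary non-uniform model is treated in [W]. The threshold, the optimal rate, and Algorithms 1 and 2 with the score (1.4) are those of [DW]. We know of no other proof for the general non-uniform model.

### 1.6 Contributions

The table lists what replaces each part of the original proof.

| Part | In [DW] | Here |
|---|---|---|
| Lower bounds | Isolated ambiguous vertices; a separate change of measure with a second divergence | The single inequality (1.2) |
| Spectral bound | A net, light and heavy pairs, and quoted discrepancy lemmas | Three edge counts and Lemma 3.2 |
| Refinement | Construction of a core of good vertices; a second use of the spectral bound | A Chernoff bound and one of the same counts |
| Rates of different orders | A second algorithm with its own analysis | One added term in $\hat\lambda$ |

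### 1.7 Notation and preliminaries

Constants $c,C>0$ may change from line to line and depend only on the fixed model constants. The symbols $O$, $o$, $\omega$ and $\asymp$ denote deterministic bounds, uniform in the vertices and labelings under discussion. For a matrix $X$, we write $X(S,T)=\sum_{u\in S,v\in T}X_{uv}$, and $\|X\|$ is the spectral norm.

Note that $\bar N_w\asymp N^{|w|}$. Each $f_{jk}$ is concave, takes values in $[0,\rho]$, and satisfies

$$f_{jk}(1/2)=\tfrac12\sum_w\big(\sqrt{\lambda_{j,w}}-\sqrt{\lambda_{k,w}}\big)^2.\tag{1.6}$$

For independent Bernoulli variables $H_e$ with means $p_e$ and real numbers $c_e$, Markov's inequality and $1+x\le \mathrm e^x$ give

$$\mathbb P\Big(\sum c_eH_e\ge m\Big)\le \mathrm e^{-m}\,\mathbb E\,\mathrm e^{\sum c_eH_e}\le\exp\Big(\sum p_e(\mathrm e^{c_e}-1)-m\Big).\tag{1.7}$$

We quote three classical facts.

- Hoeffding's inequality: $\mathbb P(\,||V_k|-\alpha_kN|>s)\le2\mathrm e^{-2s^2/N}$.
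- Stirling's bound: $x!\le \mathrm e\sqrt x\,(x/\mathrm e)^x$ for integers $x\ge1$.
- The Eckart–Young–Mirsky theorem: $\|A_J-\hat A\|\le\|A_J-X\|$ for every $X$ of rank at most $K$.

### 1.8 Organization

Sections 2 and 3 prove Theorems 1.4 and 1.6. Section 4 proves Theorems 1.7 and 1.8. The lemmas of these three sections are proved in Appendices A, B and C.

## 2 Information-Theoretic limits

### 2.1 Ambiguous vertices

Assume $I\le\log^2N$, and fix a pair $j\neq k$ attaining the minimum in (1.1). Put $g=2+I$ and $\mathcal D=\{w\in\mathcal W_1:\lambda_{j,w}\ne\lambda_{k,w}\}$. By Definition 1.2, for $w\in\mathcal D$ the smaller of these two numbers is at most $1-c$ times the larger. Hence (1.6) gives

$$\sum_{w\in\mathcal D}(\lambda_{j,w}+\lambda_{k,w})\le CI.\tag{2.1}$$

Let $s=\lfloor\gamma N/g\rfloor$, where $\gamma\in(0,c_0/2]$ is a small constant chosen below. Let $S$ consist of the first $s$ vertices of $V_j\cup V_k$, or all of them if there are fewer. Let $\mathcal B$ be the event that $|S|=s$ and $||V_i\setminus S|-\alpha_iN|\le2s$ for all $i$. It holds whenever every $|V_i|$ is within $s$ of its mean, so

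$$\mathbb P(\mathcal B^c)\le2K\mathrm e^{-2s^2/N}.\tag{2.2}$$

Condition on $S$ and on the labels outside $S$, and assume that $\mathcal B$ holds. The labels in $S$ are then independent and lie in $\{j,k\}$, and each value has probability at least $c_0$. For $v\in S$ define

$$X_v=(H_e:e\cap S=\{v\}),\qquad \beta_v=\min\{\mathbb P(y_v=j\mid X_v),\ \mathbb P(y_v=k\mid X_v)\}.$$

**Lemma 2.1.** There is a constant $C$ such that $\mathbb E\beta_v\ge p:=\mathrm e^{-I}g^{-C}$ for all $v\in S$.

### 2.2 Proof of the lower bounds

*Proof of Theorem 1.4.* Keep the conditioning above. Generate the hyperedges as $H_e=\mathbf 1\{U_e\le Q_{y(e)}\}$, where the $U_e$ are independent, uniform on $[0,1]$, and independent of $y$. The pairs $(y_v,X_v)$, $v\in S$, are independent of each other and of $U'=(U_e:|e\cap S|\ne1)$.

Call a set $e$ with $|e\cap S|\ge2$ *active* if, for the given $U_e$, the value of $H_e$ is not the same for all labelings of $S$ by $j$ and $k$. Let $R$ be the number of active sets, and let $T$ be the set of vertices of $S$ lying in none of them. Both are functions of $U'$, and $|T|\ge s-LR$.

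By (2.1), switching one label between $j$ and $k$ changes the probability of an $\ell$-set by at most $Cg/N^{\ell-1}$. An $\ell$-set is therefore active with probability $O(g/N^{\ell-1})$. At most $s^2N^{\ell-2}$ of the $\ell$-sets meet $S$ in two or more vertices. So $R$ is a sum of independent Bernoulli variables with $\mathbb ER\le C\gamma s$, where $C$ does not depend on $\gamma$.

Let $\mathcal F$ be generated by $U'$, all the $X_v$, the labels in $S\setminus T$, and the estimator's own randomness. These determine every $H_e$, because active sets avoid $T$. Thus $\hat y$ is $\mathcal F$-measurable.

Given $\mathcal F$, the labels $y_v$, $v\in T$, are independent with laws $\mathbb P(y_v\in\cdot\mid X_v)$. Any guess of $y_v$ is then wrong with probability at least $\beta_v$. The $\beta_v$ are independent of each other and of $T$. Hence, for every $\mathcal F$-measurable permutation $\pi$,

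$$\mathbb E\,2^{-d_H(y,\pi\circ\hat y)}\le\mathbb E\prod_{v\in T}\Big(1-\frac{\beta_v}2\Big)\le\mathbb E\,\mathrm e^{-p|T|/2}\le \mathrm e^{-ps/2}\,\mathbb E\,\mathrm e^{pLR/2}\le \mathrm e^{-ps/4}.\tag{2.3}$$

In the last step, (1.7) gives $\mathbb E\,\mathrm e^{pLR/2}\le\exp(p\,\mathrm e^{L}\,\mathbb ER)$, and we choose $\gamma$ small.

Sum (2.3) over the $K!$ permutations and remove the conditioning with (2.2). We get $\mathbb E\,2^{-N\eta_N}\le K!\,\mathrm e^{-ps/4}+2K\mathrm e^{-2s^2/N}$. This implies (1.2), since constant factors in the exponents can be absorbed in a power of $g\ge2$.

For (1), we have $\mathbb P(\eta_N=0)\le\mathbb E\,2^{-N\eta_N}$, and (1.2) is at most $\exp(-N^c)$ because $\limsup I/\log N<1$. If $I>0$, then $\mathcal D\neq\emptyset$, and (2.1) gives $q_N\le C\log N$. If $I=0$, then (1.2) reads $C\mathrm e^{-cN}$, and $q_N=o(N)$. In both cases the probability is at most $2^{-q_N}$.

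For (2), Jensen's inequality and (1.2) give $N\,\mathbb E\eta_N\ge N\mathrm e^{-I}g^{-C}-C$. Put $x=\kappa_N\log N$, so that $I\le(1-c)x$. Since $\kappa_N\le1$,

$$N^{\kappa_N}\mathbb E\eta_N\ge \mathrm e^{cx}(2+x)^{-C}-C\to\infty.\qquad\square$$

**Remark 2.2.** On $\mathcal B$, every community has vertices outside $S$. So at most one $\pi$ makes $\pi\circ\hat y$ agree with $y$ outside $S$, and this $\pi$ is $\mathcal F$-measurable. Then (2.3) gives $\mathbb P(\eta_N=0)\le \mathrm e^{-ps/4}+\mathbb P(\mathcal B^c)$.

For $\log N\le I\le\log^2N$, every estimator therefore has $\mathbb P(\eta_N>0)\ge N\mathrm e^{-I}g^{-C}$. Under Assumption 1.3 we may choose $q_N$ so that $I=(1+\epsilon)\log N-\sqrt{\log N}$. Then $I/\log N\to1+\epsilon$, while $N^\epsilon\,\mathbb P(\eta_N>0)\to\infty$.

## 3 Stage I: Weak consistency by spectral initialization

From now on Assumption 1.5 holds. Since $\bar N_{i\oplus w}\asymp N\bar N_w$, it gives for each $j\ne k$ a type $w\in\mathcal W_1$ with $|\lambda_{j,w}-\lambda_{k,w}|\ge c\rho$. By (1.6),

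$$c\rho\le I\le\rho.\tag{3.1}$$

Errors of size $o(\rho)$ in an exponent are therefore harmless. Put

$$h=\log\rho,\qquad\theta=\rho^{-1/2}+N^{-1/3}.$$

Since $\rho\to\infty$ and $\rho\le N^L$, we have $\theta h^m\to0$ for every fixed $m$.

With probability $1-N^{-\omega(1)}$, every $|V_k|$ is within $N^{2/3}$ of $\alpha_kN$. In Sections 3 and 4 and their appendices we condition on such a $y$.

Let $M_{uv}=B_{y_uy_v}$ for all $u,v$, so that $M$ has rank at most $K$. For the types in use, the number of sets of type $w$ avoiding at most two given vertices is $(1+O(\theta))\bar N_w$. Also $Q_w\le C\rho/N^{|w|-1}$. Consequently,

$$\mathbb ED_{v,w}(y)=(1+O(\theta))\lambda_{y_v,w},\qquad \mathbb EA_{uv}=(1+O(\theta))M_{uv}\ \ (u\ne v),\qquad 0\le M_{uv}\le \frac{C\rho}N.\tag{3.2}$$

In particular $\mathbb Ed_v\le2\rho$, and $\xi:=\mathbb E\bar d$ satisfies $c\rho\le\xi\le(1+o(1))\rho$.

### 3.1 Concentration inequalities

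**Lemma 3.1 (Three edge counts).** With probability at least $1-\mathrm e^{-4\rho}-N^{-\omega(1)}$, the following hold.

- **(E1)** For all $x,x'\in[-1,1]^N$ and $w\in\mathcal W_0$, both $x^{\mathsf T}(A-M)x'$ and $E_w(y)-\bar N_wQ_w$ are $O(\theta N\rho)$. Moreover $\bar d=(1+O(\theta))\xi$.
- **(E2)** Every $S\subset[N]$ satisfies $A(S,S)\le C\rho|S|\big(\sqrt{|S|/N}+\theta\big)$.
- **(E3)** Every $v\in J$ has $d_v\le10\rho$.

A deterministic lemma turns these counts into a spectral bound.

**Lemma 3.2.** Let $W$ be a symmetric $N\times N$ matrix and let $a,b,s,D>0$. Suppose that

1. $|x^{\mathsf T}Wx|\le a$ for all $x\in[-1,1]^N$;
2. $\sum_{u,v\in S}|W_{uv}|\le b|S|$ whenever $|S|\le s$;
3. $\sum_v|W_{uv}|\le D$ for all $u$.

Then $\|W\|\le a/(\zeta^2s)+b/\zeta+2\zeta D$ for every $\zeta\in(0,1)$.

### 3.2 Proof of weak consistency

*Proof of Theorem 1.6.* Assume (E1)–(E3). Together with (3.2), they let us apply Lemma 3.2 to $W=(A-M)_J$ with

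$$a=C\theta N\rho,\qquad s=N/h^8,\qquad b=C\rho/h^4,\qquad D=C\rho,\qquad \zeta=h^{-2}.$$

This gives $\|A_J-M_J\|\le C\rho/h^2$. At most $N\mathrm e^{-\bar d}$ vertices are removed, so $\|M-M_J\|_F\le C\rho\,\mathrm e^{-\bar d/2}\le\rho/h^2$. Since $\hat A-M$ has rank at most $2K$, the Eckart–Young–Mirsky theorem yields

$$\|\hat A-M\|_F^2\le2K\|\hat A-M\|^2\le8K\|A_J-M\|^2\le C\rho^2/h^4.$$

Call $v$ *central* if $v\in J$ and $\|\hat A_{v:}-M_{v:}\|^2\le r/4$. As $r\asymp\rho^2/(Nh)$, the number $m$ of non-central vertices is $O(N/h^3)$. The sample contains a central vertex of every community, except with probability $K(1-c)^{2\log^2N}=N^{-\omega(1)}$. Assume that it does.

By Assumption 1.5, rows of $M$ from different communities are at squared distance at least $c\rho^2/N>9r$. The triangle inequality now gives two facts.

- The ball of a central vertex contains all central vertices of its community.
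- No ball contains central vertices of two communities.

Consider round $k$ of step 3. The earlier balls contain central vertices of at most $k-1$ communities, so some available ball has at least $cN>2m$ unlabeled vertices. The chosen ball therefore labels more than $m$ central vertices, all from one community $i_k$.

Compare the chosen ball with the ball of a sampled central vertex of $V_{i_k}$. The chosen one labels at least as many vertices, and at most $m$ of those are non-central. So it leaves at most $m$ central vertices of $V_{i_k}$ unlabeled, and $i_k$ cannot occur in a later round.

Thus $k\mapsto i_k$ is a permutation. Under it, at most $(K+1)m=O(N/h^3)$ labels are wrong. $\square$

## 4 Stage II: Agnostic iterative refinement

Let $F(z)=\{v:z_v\ne y_v\}$. Call $z$ *close* if $|F(z)|\le C_0N/h^3$, where $C_0\ge2$ is a constant valid in Theorem 1.6. Let $\mathcal G$ be the event that (E1)–(E3) hold and that $z^{(0)}$ is close after renaming its labels. Renaming does not affect the mismatch ratio of the output, so we assume it has been done. Section 3 shows that

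$$\mathbb P(\mathcal G^c)\le \mathrm e^{-4\rho}+N^{-\omega(1)}.\tag{4.1}$$

### 4.1 Score reconstruction

Put $\phi=\xi/\log\xi\asymp\rho/h$ and $\mu_{k,w}=\lambda_{k,w}+\phi$. All ratios $\mu_{j,w}/\mu_{k,w}$ are at most $Ch$, however small the $\lambda_{k,w}$ may be. We compare the scores with

$$\Lambda_{jk}(v)=\sum_{w\in\mathcal W_1}\Big[D_{v,w}(y)\log\frac{\mu_{j,w}}{\mu_{k,w}}-(\lambda_{j,w}-\lambda_{k,w})\Big],$$

which does not depend on the algorithm.

**Lemma 4.1.** There is a deterministic $\delta=o(1)$ with the following property on $\mathcal G$. If $z$ is close, $d_v\le10\rho$ and $A(\{v\},F(z))\le\rho/h$, then for all $j,k$,

$$|\sigma_j(v,z)-\sigma_k(v,z)-\Lambda_{jk}(v)|\le\delta\rho.$$

This holds for the score (1.3), and under Assumption 1.3 also for (1.4).

### 4.2 Proofs of strong consistency and optimality

Call $v\in V_k$ *fragile* if $d_v\ge10\rho$, or if $\Lambda_{jk}(v)\ge-\delta\rho$ for some $j\ne k$. Let $Z$ be the number of fragile vertices.

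**Lemma 4.2.** $\mathbb EZ\le N\mathrm e^{-I+o(\rho)}$ and $\mathbb E[Z(Z-1)]\le N^2\mathrm e^{-2I+o(\rho)}$.

**Lemma 4.3.** On $\mathcal G$, if $z^{(n)}$ is close, then $|F(z^{(n+1)})|\le Z+\frac13|F(z^{(n)})|$.

*Proof of Theorem 1.8.* Work on $\mathcal G$, and suppose first that $Z\le N/h^3$. By Lemma 4.3 and induction, every iterate is close, and

$$N\eta_N\le\tfrac32Z+3^{-\log N}N=\tfrac32Z+o(1).$$

Since $N\eta_N$ and $Z$ are integers, $N\eta_N\le\frac32Z$. If instead $Z>N/h^3$, then $N\eta_N\le N<h^3Z$. So on all of $\mathcal G$,

$$N\eta_N\le h^3Z,\qquad\text{and}\qquad N\eta_N>1\ \text{ implies }\ Z\ge2.\tag{4.2}$$

Now (1.5) follows from (4.1), Lemma 4.2 and (3.1), because $h^3=\mathrm e^{o(\rho)}$. Removing the conditioning on $y$ costs $N^{-\omega(1)}$.

For the remaining claims, put $x=\kappa_N\log N$. Then $x\to\infty$, $x\le\log N$ and $I\ge(1+\epsilon-o(1))x$. Hence (1.5) gives $\mathrm e^x\,\mathbb E\eta_N\to0$.

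If $\mathcal G$ holds and $\eta_N>\mathrm e^{-x}$, then (4.2) gives $Z(Z-1)\ge Z^2/2\ge N^2\mathrm e^{-2x}/(2h^6)$. By Markov's inequality,

$$\mathbb P(\eta_N>\mathrm e^{-x})\le \mathrm e^{2x-(2-o(1))I}+\mathrm e^{-4I}+N^{-\omega(1)}=o(\mathrm e^{-\epsilon x}).\qquad\square$$

*Proof of Theorem 1.7.* Combine $\mathbb P(\eta_N>0)\le N\,\mathbb E\eta_N$ with (1.5). For the last claim, apply the first with a slightly larger $\epsilon$. $\square$

## 5 Concluding remarks

The achievability proof is short because separation forces $I\asymp\rho$. The scores then need to be accurate only to within $o(\rho)$, and a spectral error of $\rho/\log^2\rho$ is enough.

We have not reproved the $O(\sqrt\rho)$ concentration bounds of [DW], which are of independent interest, or their results on estimating $K$. The argument also leaves open two questions they raise: recovery exactly at the threshold, and efficient recovery without Assumption 1.5.

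## Appendix A. Proofs in Section 2

*Proof of Lemma 2.1.* All sums and products over $w$ run over $\mathcal D$. The other types contribute nothing to $f=f_{jk}$. We first find integers $0\le x_w\le Cg$ such that

$$\prod_w \mathrm e^{-\lambda_{i,w}}\frac{\lambda_{i,w}^{x_w}}{x_w!}\ge \mathrm e^{-I}g^{-C}\qquad\text{for both }i=j\text{ and }i=k.\tag{A.1}$$

Suppose that all these $\lambda_{i,w}$ are positive. Then $f$ is smooth and concave on $[0,1]$ and vanishes at both ends. So it has an interior maximizer $t$ with $f'(t)=0$. Put $\nu_w=\lambda_{j,w}^t\lambda_{k,w}^{1-t}$ and $x_w=\lfloor\nu_w\rfloor$. By (2.1), these are at most $Cg$. Direct substitution shows that

$$\sum_w\Big[\nu_w\log\frac{\nu_w}{\lambda_{i,w}}-\nu_w+\lambda_{i,w}\Big]$$

equals $f(t)+(1-t)f'(t)$ for $i=j$, and $f(t)-tf'(t)$ for $i=k$. Both values are $I$.

For $x=\lfloor\nu\rfloor$ we have $\lambda^x\ge\lambda^\nu/(1+\lambda)$ and $x!\le \mathrm e\sqrt{1+\nu}\,(\nu/\mathrm e)^\nu$. The second inequality follows from Stirling's bound when $\nu\ge1$, and from $(\nu/\mathrm e)^\nu\ge1/\mathrm e$ otherwise. Multiplying over $w$ proves (A.1).

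If some $\lambda_{i,w}$ vanish, add $\zeta\in(0,1)$ to all of them. By Hölder's inequality this does not increase $f$. The vector $x$ takes finitely many values, so (A.1) follows by letting $\zeta\to0$ along a subsequence.

Let $\mathbb P_i$ be the law of $X_v$ given $y_v=i$. Under it, the numbers of hyperedges in $X_v$ with $y(e\setminus\{v\})=w$ are independent, with laws $\mathrm{Bin}(n_w,Q_{i\oplus w})$. On $\mathcal B$,

$$n_w=\prod_{l=1}^K\binom{|V_l\setminus S|}{w_l}=\mathrm e^{O(1/g)}\bar N_w.$$

Let $\mathcal A$ be the event that these numbers equal $x_w$ for all $w\in\mathcal D$. Drop the subscripts. Since $x,\lambda\le Cg$, $n\ge cN$ and $g^2=o(N)$,

$$\binom nxQ^x(1-Q)^{n-x}=\mathrm e^{O(g^2/N)}\,\mathrm e^{-nQ}\frac{(nQ)^x}{x!}=\mathrm e^{O(1)}\,\mathrm e^{-\lambda}\frac{\lambda^x}{x!}.$$

So (A.1) gives $\mathbb P_i(\mathcal A)\ge \mathrm e^{-I}g^{-C}$ for $i=j,k$. The likelihood ratio of $\mathbb P_j$ to $\mathbb P_k$ depends only on these counts, so it is constant on $\mathcal A$. Summing over the outcomes $X\in\mathcal A$,

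$$\mathbb E\beta_v\ge c_0\sum_{X\in\mathcal A}\min\{\mathbb P_j(X),\mathbb P_k(X)\}=c_0\min\{\mathbb P_j(\mathcal A),\mathbb P_k(\mathcal A)\}.$$

Enlarging $C$ absorbs $c_0$. $\square$

## Appendix B. Proofs in Section 3

*Proof of Lemma 3.1.* Write $p_e=Q_{y(e)}$, so that $\sum_ep_e\le CN\rho$.

(E1). Suppose $|c_e|\le L^2$. Apply (1.7) with the coefficients $\pm c_e/\sqrt\rho$, and use $\mathrm e^x-1\le x+x^2$ for $|x|\le1$. For a large constant $C_1$ this gives

$$\mathbb P\Big(\Big|\sum c_e(H_e-p_e)\Big|\ge C_1N\sqrt\rho\Big)\le2\mathrm e^{(C-C_1)N}\le \mathrm e^{-2N}.$$

The variables $N\bar d$, $E_w(y)$ and $x^{\mathsf T}Ax'$ with $x,x'\in\{\pm1\}^N$ all have the form $\sum c_eH_e$. There are $4^N+O(1)$ of them. With probability $1-\mathrm e^{-cN}$, each is therefore within $C_1\theta N\rho$ of its mean.

By (3.2), the entries of $\mathbb EA-M$ have absolute sum $O(\theta N\rho)$. Also $\mathbb EE_w(y)=\bar N_wQ_w+O(\theta N\rho)$. Bilinearity extends the bound from sign vectors to $[-1,1]^N$.

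(E2). Let $|S|=s\ge1$, and let $Y$ count the hyperedges with at least two vertices in $S$. Then $A(S,S)\le L^2Y$ and $\mathbb EY\le C_2\rho s^2/N$. Apply (1.7) to $Y$ with the coefficient $\frac12\log(\mathrm eN/s)$, which is at least $\frac12$. Since $\sqrt{\mathrm e}<2$, we get

$$\mathbb P\Big(Y\ge4C_2\rho s\sqrt{s/N}+s\sqrt\rho\Big)\le(\mathrm eN/s)^{-s\sqrt\rho/2}.$$

There are at most $(\mathrm eN/s)^s$ sets of size $s$, and $(\mathrm eN/s)^s\ge N$. The total failure probability is thus at most $N^{2-\sqrt\rho/2}=N^{-\omega(1)}$.

(E3). By (1.7) with all coefficients equal to one,

$$\mathbb P(d_v\ge10\rho)\le \mathrm e^{2(\mathrm e-1)\rho-10\rho}\le \mathrm e^{-6\rho}.\tag{B.1}$$

By Markov's inequality, at most $N\mathrm e^{-2\rho}$ vertices have such a degree, except with probability $\mathrm e^{-4\rho}$. Under (E1) we have $\bar d\le2\rho$, so Algorithm 1 removes all of them. $\square$

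*Proof of Lemma 3.2.* Let $x$ be a unit vector and put $\tau=1/(\zeta\sqrt s)$. Split the ordered pairs in $\sum W_{uv}x_ux_v$ into three classes.

The first class consists of the pairs with $|x_u|,|x_v|\le\tau$. By the first hypothesis, their sum is at most $a\tau^2$ in absolute value.

The second class consists of the other pairs in which the smaller of $|x_u|,|x_v|$ is at most $\zeta$ times the larger. These satisfy $|x_ux_v|\le\zeta(x_u^2+x_v^2)$. By the third hypothesis they contribute at most $2\zeta D$.

Every remaining pair has $\min(x_u^2,x_v^2)>\zeta^2\tau^2=1/s$ and $|x_ux_v|\le\zeta^{-1}\min(x_u^2,x_v^2)$. The sets $S_t=\{u:x_u^2>\max(t,1/s)\}$ have at most $s$ elements. By the second hypothesis, these pairs contribute at most

$$\frac1\zeta\int_0^\infty\sum_{u,v\in S_t}|W_{uv}|\,dt\le\frac b\zeta\int_0^\infty|S_t|\,dt\le\frac b\zeta.\qquad\square$$

## Appendix C. Proofs in Section 4

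*Proof of Lemma 4.1.* By (E1) and (3.2), the number of hyperedges meeting $F(z^{(0)})$ is at most

$$A(F(z^{(0)}),[N])\le C\rho|F(z^{(0)})|+C\theta N\rho=O(N\rho/h^3).$$

Hence $E_w(z^{(0)})=\bar N_wQ_w+O(N\rho/h^3)$ for $w\in\mathcal W_0$. Every close $z$ has $N_w(z)=(1+O(h^{-3}))\bar N_w$ for $w\in\mathcal W_0\cup\mathcal W_1$. Therefore

$$N_w(z)\hat Q_{k\oplus w}=\lambda_{k,w}+O(\rho/h^3)\qquad(w\in\mathcal W_1).\tag{C.1}$$

We claim that, for either score and $d_v\le10\rho$,

$$\sigma_j(v,z)-\sigma_k(v,z)=\sum_w\Big[D_{v,w}(z)\log\frac{\mu_{j,w}}{\mu_{k,w}}-(\mu_{j,w}-\mu_{k,w})\Big]+o(\rho).\tag{C.2}$$

For (1.3), we have $\bar d/\log\bar d=(1+o(1))\phi$ and $\rho/h^3=o(\phi)$. So (C.1) gives $\hat\lambda_{k,w}=(1+o(1))\mu_{k,w}$, and (C.2) follows.

For (1.4), Assumption 1.3 gives $\lambda_{k,w}\asymp\rho$. So (C.1) gives $N_w(z)\hat Q_{k\oplus w}=(1+o(1))\mu_{k,w}$ and $\hat Q_{k\oplus w}=o(1)$. Consequently

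$$\log\frac{\hat Q_{j\oplus w}}{\hat Q_{k\oplus w}}=\log\frac{\mu_{j,w}}{\mu_{k,w}}+o(1),\qquad \big(N_w(z)-D_{v,w}(z)\big)\log(1-\hat Q_{k\oplus w})=-\mu_{k,w}+o(\rho),$$

and (C.2) follows again.

Finally, the type of $e\setminus\{v\}$ differs under $z$ and $y$ only if this set meets $F(z)$. Thus $\sum_w|D_{v,w}(z)-D_{v,w}(y)|\le2A(\{v\},F(z))\le2\rho/h$. Replacing $D_{v,w}(z)$ by $D_{v,w}(y)$ turns the sum in (C.2) into $\Lambda_{jk}(v)$, at a cost of at most $2\rho\log(Ch)/h=o(\rho)$. $\square$

*Proof of Lemma 4.2.* Let $v\in V_k$, $j\ne k$ and $t\in(0,1)$. The event $\Lambda_{jk}(v)\ge-\delta\rho$ can be written as $\sum_{e\ni v}c_eH_e\ge m$, where

$$c_e=t\log\frac{\mu_{j,w}}{\mu_{k,w}}\ \text{ for }w=y(e\setminus\{v\}),\qquad m=t\sum_w(\lambda_{j,w}-\lambda_{k,w})-t\delta\rho.$$

By (3.2), $\lambda_{k,w}-\phi\le\mathbb ED_{v,w}(y)\le\mu_{k,w}$. The exponent in (1.7) is therefore at most

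$$\sum_w\Big[\mu_{j,w}^t\mu_{k,w}^{1-t}-t\lambda_{j,w}-(1-t)\lambda_{k,w}\Big]+o(\rho).\tag{C.3}$$

Put $\tau=(\log h)^{-1/2}$. Choose $t_0\in(0,1)$ with $f_{jk}(t_0)\ge I-1$, and take $t=(1-2\tau)t_0+2\tau\cdot\frac12$. Concavity and nonnegativity give $f_{jk}(t)\ge(1-2\tau)(I-1)=I-o(\rho)$. Since $t\in[\tau,1-\tau]$ and $\phi\le C\rho/h$,

$$\mu_{j,w}^t\mu_{k,w}^{1-t}\le(\lambda_{j,w}^t+\phi^t)(\lambda_{k,w}^{1-t}+\phi^{1-t})\le\lambda_{j,w}^t\lambda_{k,w}^{1-t}+3\rho(\phi/\rho)^\tau=\lambda_{j,w}^t\lambda_{k,w}^{1-t}+o(\rho).$$

So (C.3) is at most $-I+o(\rho)$.

Together with (B.1), this expresses the event that $v$ is fragile as a union of $K$ events $\{\sum_{e\ni v}c_eH_e\ge m\}$. Each has $\mathrm e^{c_e}\le Ch$ and exponent at most $-I+o(\rho)$ in (1.7). The first claim follows.

For $u\ne v$, take one such event for each vertex, with coefficients $c_e$ and $c'_e$. Add the two inequalities and apply (1.7). The resulting exponent is the sum of the two separate exponents and

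$$\sum_{e\supset\{u,v\}}Q_{y(e)}(\mathrm e^{c_e}-1)(\mathrm e^{c'_e}-1)=O(h^2\rho/N)=o(\rho).$$

Summing over the $K^2$ choices and over $u\ne v$ proves the second claim. $\square$

*Proof of Lemma 4.3.* Let $F=F(z^{(n)})$ and $G=\{v:A(\{v\},F)>\rho/h\}$. If $v\in V_k$ is neither fragile nor in $G$, then Lemma 4.1 gives $\sigma_j(v,z^{(n)})<\sigma_k(v,z^{(n)})$ for all $j\ne k$. So $v$ receives its true label, and it remains to show that $|G|\le|F|/3$.

Suppose not. Then $F\ne\emptyset$, and we can choose $G'\subset G$ of size $\lceil|F|/3\rceil$. The set $S=F\cup G'$ has $|S|\le4|G'|$ and $|S|\le2|F|\le2C_0N/h^3$. By (E2),

$$\frac{\rho|G'|}h\le A(S,S)\le C\rho|G'|\,(h^{-3/2}+\theta).$$

This is impossible for large $N$. $\square$
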